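\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

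\begin{document}

\title[A short proof for derivative fNLS on the torus]
{A short proof of well- and ill-posedness for derivative fractional nonlinear Schr\"odinger equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55}
\keywords{fractional Schr\"odinger equation; well-posedness; gauge transformation; non-existence}

\begin{abstract}
We study fractional Schr\"odinger equations of order $\al>2$ on the torus whose nonlinearity is a polynomial in the unknown, its first derivative, and their conjugates. Kato, Kondo, and Okamoto characterized the nonlinearities for which the Cauchy problem is well-posed in $H^s$, $s>\max(\frac\al2+1,\frac52)$, and showed that otherwise some data have no solution. We give a short proof of both results. An explicit gauge, chosen separately for each Fourier mode, reduces the linearized equation to scalar ordinary differential equations with a remainder that loses no derivative. Existence, uniqueness, continuous dependence, and non-existence all follow from this one reduction. The proof needs only $s>\frac52$, whatever the value of $\al>2$.
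\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{fNLS}
\left\{
\begin{aligned}
&\dt u+iD^\al u=F(u,\dx u,\cj u,\cj{\dx u}),\\
&u|_{t=0}=\phi
\end{aligned}
\right.
\end{equation}
on $\T=\R/2\pi\Z$. Here $\al>2$, the operator $D^\al$ multiplies the $k$-th Fourier coefficient by $|k|^\al$, and $F(\zeta,\omega,\cj\zeta,\cj\omega)$ is a polynomial with complex coefficients. Subscripts such as $F_\omega$ denote its formal partial derivatives. We abbreviate $F(u,\dx u,\cj u,\cj{\dx u})$ to $F[u]$, do the same for the derivatives of $F$, and put
\[
\I(\psi):=\int_\T\Im F_\omega[\psi]\,dx .
\]

For $\al=2$, Chihara \cite{Chi02} constructed unique solutions under a condition equivalent to $\I\equiv0$. Kondo and Okamoto \cite{KO25} proved that this condition is necessary and sufficient for well-posedness in $H^s(\T)$, $s>\frac52$. Both papers use a gauge transformation. Kato, Kondo, and Okamoto \cite{KKO} obtained the same criterion for $\al>2$ and $s>\max(\frac\al2+1,\frac52)$. Their proof of well-posedness rests on a modified energy with $\lceil\frac1{\al-2}\rceil$ correction terms, refined commutator estimates, and the Bona--Smith approximation. Their proof of non-existence is a separate normal form argument. Our purpose is to replace all of this by a single computation.

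We first fix the terminology.

\begin{definition}\label{def:sol}
Let $s>\frac32$ and let $J\ni0$ be a compact interval. A \emph{solution} on $J$ is a function $u\in C(J;H^s(\T))$ with $u(0)=\phi$ that satisfies the equation in the sense of distributions. Equivalently, $u(0)=\phi$ and each $\ft u(\cdot,k)$ is a $C^1$ function satisfying the $k$-th Fourier component of the equation.

The problem \eqref{fNLS} is \emph{well-posed} in $H^s(\T)$ if every $\phi\in H^s(\T)$ has exactly one solution $u$ on some interval $[-T,T]$, $T>0$, and if, whenever $\phi_n\to\phi$ in $H^s(\T)$, the solutions with data $\phi_n$ exist on $[-T,T]$ for large $n$ and tend to $u$ in $C([-T,T];H^s(\T))$.
\end{definition}

We prove the following two theorems.

\begin{theorem}\label{thm:equiv}
Let $\al>2$ and $s>\frac52$. Then \eqref{fNLS} is well-posed in $H^s(\T)$ if and only if
\begin{equation}\label{cond}
\I(\psi)=0\quad\text{for all }\psi\in H^s(\T).
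\end{equation}
\end{theorem}

\begin{theorem}\label{thm:nonexi}
Let $\al>2$ and $s>\frac52$. If \eqref{cond} fails, then some $\phi\in H^s(\T)$ has no solution on $[0,T]$ and no solution on $[-T,0]$, for any $T>0$.
\end{theorem}

These statements contain Theorems 1.3 and 1.4 of \cite{KKO}. For $\al>3$ they also cover the additional range $\frac52<s\le\frac\al2+1$.

Let us explain the idea on the model $\dt w+iD^\al w=a(x)\dx w$, and write $m$ for the mean of $a$. For each frequency $k$, pair $w$ with $g(x)e^{-ikx}$, where $g$ is allowed to depend on $k$:
\[
z_k=\int_\T g\,w\,e^{-ikx}\,dx.
\]
Moving the derivatives onto the test function gives, to leading order,
\[
\dt z_k+i|k|^\al z_k\approx\int_\T\big(\al|k|^{\al-2}k\,\dx g+ika\,g\big)w\,e^{-ikx}\,dx .
\]
The bracket equals $ikmg$ for the choice
\begin{equation}\label{model}
g=\exp\Big(\frac{\dx^{-1}a}{i\al|k|^{\al-2}}\Big).
\end{equation}
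The neglected terms have size $|k|^{\al-2}\dx^2g$ and $\dx(ag)$, so they are bounded in $k$. Therefore
\[
\dt z_k=(-i|k|^\al+ikm)z_k+\text{(terms that lose no derivative)}.
\]
If $\Im m=0$, this gives an a priori bound. If $\Im m\ne0$, the modes on one half-line grow exponentially, and a solution can exist only if the datum has extra regularity there.

Three further choices keep the nonlinear argument short. First, the gauge for the mode $k$ is built from the frequencies of $u$ below a small multiple of $|k|$. Its time derivative is then easy to bound, and this is why the condition $s>\frac\al2+1$ disappears. Second, we regularize by replacing $iD^\al$ with $(i+\eps)D^\al$, which changes only a constant in \eqref{model}. Third, the estimates hold with a weight that measures high-frequency tails, so existence and continuous dependence come from the same compactness lemma.

\begin{remark}
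The ingredients have a history. For $\al=2$, \eqref{model} is the gauge of \cite{Chi02,KO25}, and the regularization is the one in \cite{KO25}. The correction terms in \cite{KKO} correspond to the Taylor series of $|g|^2$; their relation to the gauge at $\al=2$ is pointed out in \cite[Remark 3.4]{KKO}. Frequency-dependent gauges for fractional dispersion were used by Herr, Ionescu, Kenig, and Koch \cite{HIKK} and by Ai and Liu \cite{AL} for the dispersion generalized Benjamin--Ono equation. For reductions by pseudodifferential or paradifferential operators on the circle, see \cite{Chi15,FI}.

Testing against approximate solutions of the adjoint equation is the classical method for necessary conditions \cite{Miz}. Kondo and Okamoto \cite{KO26} recently used it on the line for $\al=2$, together with the non-resonance of the term $\cj{\dx w}$. Truncating the coefficients is Bony's paralinearization \cite{Bony}. The norm in Section \ref{SEC:bili} is a discrete version of Sj\"ostrand's \cite{Sj}, and our weights play the role of frequency envelopes \cite{KTz,Tao}. Deducing non-existence from a gain of regularity follows \cite{KiTs,KO25,KKO}. No result from these papers is used in our proofs.
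\end{remark}

Section \ref{SEC:bili} contains two elementary lemmas, and Section \ref{SEC:gauge} carries out the reduction to scalar equations. Section \ref{SEC:wp} shows that \eqref{cond} implies well-posedness. Section \ref{SEC:nonex} proves Theorem \ref{thm:nonexi}, and with it the converse.

We end the introduction with notation. From now on $\al>2$ and $s>\frac52$. The measure on $\T$ has total mass one, $\ft f(k)=\int_\T fe^{-ikx}dx$, $\jb k=(1+k^2)^{1/2}$, and $\|f\|_{H^r}=\|\jb k^r\ft f\|_{\ell^2}$. The projections onto zero, nonzero, positive, and negative frequencies are $P_0$, $P_{\ne0}$, $P_+$, and $P_-$. The operator $\dx^{-1}$ gives the mean-zero primitive of $P_{\neq0}f$. We write $A\les B$ if $A\le CB$ with $C$ depending only on $\al,s,F$. Since $H^{s-1}(\T)$ is an algebra, $F[\,\cdot\,]:H^s\to H^{s-1}$ and $\I:H^s\to\R$ are Lipschitz on bounded sets.

If $u$ solves \eqref{fNLS}, then $\cj{u(-t)}$ solves the same problem with datum $\cj\phi$ and nonlinearity $F^*[\psi]=-\cj{F[\cj\psi]}$. The functional attached to $F^*$ is
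\begin{equation}\label{rev}
\I^*(\psi)=\I(\cj\psi).
\end{equation}
It is therefore enough to work with $t\ge0$.

\section{Bilinear estimates}\label{SEC:bili}

Fix an integer $\nu\ge\max(1,\deg F)$ and set $\eta=\frac1{4\nu}$. For $k\ne0$, let $\Pi_k$ be the projection onto the frequencies $|j|\le\eta|k|$. It commutes with $\dx$ and with complex conjugation.

A \emph{symbol} is a family $p=(p_k)_{k\in\Z\setminus\{0\}}$ of continuous functions on $\T$. All operations on symbols are performed for each $k$ separately; for instance, $(\Pi p)_k=\Pi_kp_k$. A function of $x$ alone, or of $k$ alone, is regarded as a symbol. We call $p$ \emph{localized} if $\ft{p_k}(j)=0$ for $|j|>|k|/2$. Define
\[
\|p\|_\W:=\sum_{j\in\Z}\sup_{k\ne0}|\ft{p_k}(j)|.
\]
Young's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{W1}
\|pq\|_\W\le\|p\|_\W\|q\|_\W,\qquad
\|\cj p\|_\W=\|p\|_\W,\qquad
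\|f\|_\W\les\|f\|_{H^{s-2}}
\end{equation}
for symbols $p,q$ and functions $f$. In particular, $\|e^p-1\|_\W\le\|p\|_\W e^{\|p\|_\W}$. The norm is monotone in the moduli $|\ft{p_k}(j)|$. Hence $\Pi$, $P_0$, $P_{\ne0}$, and $\dx^{-1}$ do not increase it, and
\begin{equation}\label{W2}
\begin{gathered}
\big\||k|(1-\Pi)p\big\|_\W\les\|\dx p\|_\W,\qquad
\big\||k|^{-1}\dx\Pi p\big\|_\W\le\|p\|_\W,\\
\big\||k|^{2-\al}D^\al\Pi p\big\|_\W\le\|\dx^2p\|_\W.
\end{gathered}
\end{equation}

For $N\ge1$ and a sequence $z$ indexed by a subset of $\Z$, set
\[
\rho_N(k):=\jb k^{s-1}\min(\jb k,N),\qquad
\|z\|_{X_N}:=\|\rho_Nz\|_{\ell^2}.
\]
For a function $f$ we write $\|f\|_{X_N}=\|\ft f\|_{X_N}$. Thus
\[
\|f\|_{H^{s-1}}=\|f\|_{X_1}\le\|f\|_{X_N}\le N\|f\|_{H^{s-1}}.
\]
Finally, two symbols $p,q$ determine the sequence
\[
B(p,q)_k:=\int_\T p_kq_ke^{-ikx}\,dx=\sum_{j\in\Z}\ft{p_k}(j)\ft{q_k}(k-j),\qquad k\ne0.
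\]

\begin{lemma}\label{lem:bili}
For a symbol $p$ and a function $f$, uniformly in $N\ge1$,
\begin{equation}\label{B1}
\|B(p,(1-\Pi)f)\|_{X_N}\les\|p\|_\W\|P_{\ne0}f\|_{X_N}.
\end{equation}
If $p$ is localized, then also
\begin{equation}\label{B2}
\|B(p,f)\|_{X_N}\les\|p\|_\W\|f\|_{X_N}.
\end{equation}
\end{lemma}

\begin{proof}
Only frequencies $l$ of $f$ with $|l|>\eta|k|$ contribute to $B(p,(1-\Pi)f)_k$. For these, $l\ne0$ and $\rho_N(k)\le\eta^{-s}\rho_N(l)$. So \eqref{B1} follows from $\ell^1*\ell^2\subset\ell^2$. If $p$ is localized, then $B(p,f)=B(p,(1-\Pi)f)$, because $|j|\le|k|/2$ implies $|k-j|>\eta|k|$.
\end{proof}

The next lemma moves derivatives from $f$ to $p$. For localized $p$, define $Qp$ by $\ft{(Qp)_k}(j)=|k-j|^\al\ft{p_k}(j)$.

\begin{lemma}\label{lem:leib}
If $p$ is localized, then
\begin{equation}\label{transp}
B(p,\dx f)=B((ik-\dx)p,f),\qquad B(p,D^\al f)=B(Qp,f),
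\end{equation}
and
\begin{align}
\big\||k|^{1-\al}(Qp-|k|^\al p)\big\|_\W&\les\|\dx p\|_\W,\label{Q1}\\
\big\||k|^{2-\al}(Qp-|k|^\al p-i\al|k|^{\al-2}k\,\dx p)\big\|_\W&\les\|\dx^2p\|_\W.\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
The identities are read off from the finite sum defining $B$. The estimates follow from Taylor's formula, which for $|j|\le|k|/2$ gives
\[
\big||k-j|^\al-|k|^\al\big|\les|k|^{\al-1}|j|,\qquad
\big||k-j|^\al-|k|^\al+\al|k|^{\al-2}kj\big|\les|k|^{\al-2}j^2.\qedhere
\]
\end{proof}

\section{Gauge transformation}\label{SEC:gauge}

Condition \eqref{cond} is not assumed in this section.

\subsection{Reduction to scalar equations}\label{SUB:setting}

Let $\eps\in[0,1]$ and $\be=i+\eps$, and consider
\begin{equation}\label{reg}
\dt u+\be D^\al u=F[u].
\end{equation}
Let $U=(u_1,u_2)$ be a pair of solutions to \eqref{reg} on $[0,T]$, with the same $\eps$, such that $\|u_\ell(t)\|_{H^s}\le M$ for $\ell=1,2$ and $t\in[0,T]$. From now on, $C$ denotes constants depending only on $\al,s,F,M$. They do not depend on $\eps$, $T$, or $N$.

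Set
\[
a[U]:=\int_0^1F_\omega[\theta u_1+(1-\theta)u_2]\,d\theta,
\]
and define $b[U]$, $c[U]$, $d[U]$ in the same way from $F_{\cj\omega}$, $F_\zeta$, $F_{\cj\zeta}$. These are polynomials of degree at most $\nu-1$ in $u_\ell$, $\dx u_\ell$, and their conjugates. We treat two cases at once:
\begin{enumerate}
\item[(A)] $u_1=u_2=u$, $w=\dx u$, and $N\ge1$ is arbitrary;
\item[(B)] $w=u_1-u_2$ and $N=1$.
\end{enumerate}
In both cases $w\in C([0,T];H^{s-1}(\T))$, and the chain rule gives
\begin{equation}\label{lin}
\dt w+\be D^\al w=L[U]w:=a[U]\dx w+b[U]\dx\cj w+c[U]w+d[U]\cj w.
\end{equation}

The letters $a,b,c,d$ without an argument denote the symbols $a[\Pi U],\dots,d[\Pi U]$; that is, $a_k=a[(\Pi_ku_1,\Pi_ku_2)]$, and so on. Put $m=P_0a$, and observe that
\begin{equation}\label{Imm}
\Im m_k=\int_0^1\I\big(\theta\,\Pi_ku_1+(1-\theta)\Pi_ku_2\big)\,d\theta.
\end{equation}
We define
\begin{equation}\label{gauge}
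\begin{gathered}
\ld:=\frac1{\al\be|k|^{\al-2}},\qquad
g:=\Pi\exp(\ld\dx^{-1}a),\qquad
h:=-\frac{k}{2|k|^\al}\,bg,\\
z:=B(g,w)+B(h,\cj w).
\end{gathered}
\end{equation}
The symbol $g$ removes the non-constant part of the coefficient of $\dx w$, and $h$ removes the term containing $\dx\cj w$. Each $z_k$ is a finite sum of products of $C^1$ functions of $t$.

\begin{proposition}\label{prop:key}
In cases {\rm(A)} and {\rm(B)}, we have
\begin{equation}\label{ODE}
\dt z_k=(-\be|k|^\al+ikm_k)z_k+r_k,\qquad k\ne0,
\end{equation}
and, at every $t\in[0,T]$,
\begin{align}
\big\||k|^{\al-2}(z_k-\ft w(k))\big\|_{X_N}&\le C\|w\|_{X_N},\label{near}\\
\|r\|_{X_N}&\le C\|w\|_{X_N}.\label{rem}
\end{align}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:key}}

For a time-dependent symbol $p$, the notation $p=O(|k|^\mu)$ means that $\||k|^{-\mu}p(t)\|_\W\le C$ on $[0,T]$. By \eqref{W1}, orders add under multiplication.

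\medskip\noindent
\emph{Step 1: the coefficients.}
By \eqref{W1}, the symbols $u_\ell$, $\Pi u_\ell$ and their first two $x$-derivatives are $O(1)$. Let $P$ stand for any polynomial, determined by $F$, in $u_\ell$, $\Pi u_\ell$, their first $x$-derivatives, and the conjugates of these. Then
\begin{equation}\label{P}
P,\ \dx P=O(1).
\end{equation}
This applies to $a,b,c,d$ and to $F[u_\ell]$.

By \eqref{reg} and \eqref{W2}, the symbol $y=\dt\Pi u_\ell=-\be D^\al\Pi u_\ell+\Pi F[u_\ell]$ satisfies
\[
y=O(|k|^{\al-2}),\qquad\dx y=O(|k|^{\al-1}).
\]
The derivatives $\dt a$ and $\dt b$ are finite sums of terms $Py$ and $P\dx y$, possibly with $\cj y$ in place of $y$. Since $\dx^{-1}(P\dx y)=P_{\ne0}(Py)-\dx^{-1}(y\,\dx P)$, we obtain
\begin{equation}\label{dt}
\dt\dx^{-1}a=O(|k|^{\al-2}),\qquad\dt b=O(|k|^{\al-1}).
\end{equation}

\medskip\noindent
\emph{Step 2: the gauge.}
Let $G=\exp(\ld\dx^{-1}a)$, so that $g=\Pi G$. We have $\ld=O(|k|^{2-\al})$ and
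\[
\dx G=\ld(a-m)G,\qquad\dt G=\ld(\dt\dx^{-1}a)G.
\]
By \eqref{P} and \eqref{dt}, the following bounds hold for $G$, and hence for $g$:
\begin{equation}\label{g}
g-1,\ \dx g,\ \dx^2g=O(|k|^{2-\al}),\qquad g,\ \dt g=O(1).
\end{equation}
Together with \eqref{P} and \eqref{dt}, they imply
\begin{equation}\label{h}
h,\ \dx h=O(|k|^{1-\al}),\qquad kh,\ \dt h=O(1).
\end{equation}
The frequencies of $g_k$ and $h_k$ satisfy $|j|\le\nu\eta|k|=|k|/4$, and so do those of $a_k,b_k,c_k,d_k$. Thus these symbols, their conjugates, and products of any two of them are localized. Since $z-\ft w=B(g-1,w)+B(h,\cj w)$, estimate \eqref{near} follows from \eqref{B2}, \eqref{g}, and \eqref{h}.

By the first inequality in \eqref{W2},
\[
\dx g-\ld(a-m)g=-(1-\Pi)\dx G+\ld(a-m)(1-\Pi)G=O(|k|^{1-\al}).
\]
We insert this in \eqref{Q2}, using \eqref{g} and $\al\be|k|^{\al-2}=1/\ld$, to get
\begin{equation}\label{Qg}
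\be Qg=\be|k|^\al g+\frac{ik}{\ld}\dx g+O(1)=\be|k|^\al g+ik(a-m)g+O(1).
\end{equation}
Likewise \eqref{Q1}, \eqref{h}, and $\cj\be=\be-2i$ give
\begin{equation}\label{Qh}
\cj\be Qh=\be|k|^\al h-2i|k|^\al h+O(1)=\be|k|^\al h+ikbg+O(1).
\end{equation}

\medskip\noindent
\emph{Step 3: the equation for $z$.}
Let $f$ be the symbol $L[U]w-L[\Pi U]w$. For every $k\neq0$, equation \eqref{lin} reads
\[
\dt w=-\be D^\al w+a\,\dx w+b\,\dx\cj w+cw+d\cj w+f.
\]
Differentiate $z$, substitute this equation and its conjugate, and apply \eqref{transp}. The result is
\[
\dt z=B(p,w)+B(q,\cj w)+B(g,f)+B(h,\cj f),
\]
with the localized symbols
\begin{align*}
p&=\dt g-\be Qg+(ik-\dx)(ag+\cj bh)+cg+\cj dh,\\
q&=\dt h-\cj\be Qh+(ik-\dx)(bg+\cj ah)+dg+\cj ch.
\end{align*}
We discard the terms that are $O(1)$ by \eqref{P}, \eqref{g}, and \eqref{h}, and then use \eqref{Qg} and \eqref{Qh}:
\begin{align*}
p&=-\be Qg+ikag+O(1)=(-\be|k|^\al+ikm)g+p^0,\\
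q&=-\cj\be Qh+ikbg+O(1)=(-\be|k|^\al+ikm)h+q^0.
\end{align*}
Here $p^0$ and $q^0$ are localized and $O(1)$; in the second line we used $kmh=O(1)$. This is \eqref{ODE} with
\[
r=B(p^0,w)+B(q^0,\cj w)+B(g,f)+B(h,\cj f).
\]

\medskip\noindent
\emph{Step 4: the remainder.}
By \eqref{B2}, the first two terms of $r$ have $X_N$-norm at most $C\|w\|_{X_N}$. For the other two, replace the factors of each monomial of $a[U]$ by their projections, one at a time. This writes $a[U]-a[\Pi U]$ as a finite sum of terms $P\cdot(1-\Pi)v$, where $v$ is one of $u_\ell,\cj{u_\ell},\dx u_\ell,\dx\cj{u_\ell}$. The same holds for $b,c,d$. Hence $gf$ and $h\cj f$ are finite sums of terms $\wt p\cdot(1-\Pi)v$ with
\[
\|\wt p\|_\W\le C(\|w\|_\W+\|\dx w\|_\W)\le C\|w\|_{X_1}.
\]
Since $\|P_{\ne0}v\|_{X_N}\le\|\dx u_\ell\|_{X_N}$, estimate \eqref{B1} yields
\[
\|B(g,f)+B(h,\cj f)\|_{X_N}\le C\|w\|_{X_1}\big(\|\dx u_1\|_{X_N}+\|\dx u_2\|_{X_N}\big).
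\]
In case (A) we have $\|w\|_{X_1}\le M$ and $\dx u_\ell=w$. In case (B) we have $N=1$ and $\|\dx u_\ell\|_{X_1}\le M$. Either way the right-hand side is at most $C\|w\|_{X_N}$, which proves \eqref{rem}.\qed

\section{Well-posedness}\label{SEC:wp}

In this section $F$ satisfies \eqref{cond}.

\subsection{A priori estimates}

One estimate controls the norm of a solution, its high-frequency tail, and the difference of two solutions.

\begin{proposition}\label{prop:apriori}
In cases {\rm(A)} and {\rm(B)} of Subsection \ref{SUB:setting},
\[
\|w(t)\|_{X_N}\le3e^{Ct}\|w(0)\|_{X_N},\qquad t\in[0,T].
\]
\end{proposition}

\begin{proof}
Choose $K\ge1$ with $CK^{2-\al}\le\frac12$, where $C$ is the constant in \eqref{near}. Let $\wt z_k=z_k$ for $|k|\ge K$ and $\wt z_k=\ft w(k)$ for $|k|<K$. Then
\begin{equation}\label{equivn}
\tfrac12\|w\|_{X_N}\le\|\wt z\|_{X_N}\le\tfrac32\|w\|_{X_N}.
\end{equation}
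By \eqref{cond} and \eqref{Imm}, $m_k$ is real, so the coefficient in \eqref{ODE} has real part $-\eps|k|^\al\le0$. Integrating \eqref{ODE} for $|k|\ge K$ and \eqref{lin} for $|k|<K$, we find
\[
|\wt z_k(t)|\le|\wt z_k(0)|+\int_0^t|\wt r_k(t')|\,dt',
\]
where $\wt r_k=r_k$ for $|k|\ge K$, and $\wt r_k$ is the $k$-th Fourier coefficient of $L[U]w$ for $|k|<K$. In the latter range, $|\wt r_k|\le C\|w\|_{X_1}$ and $\rho_N(k)\le\jb K^s$. With \eqref{rem}, this gives $\|\wt r\|_{X_N}\le C\|w\|_{X_N}$. Minkowski's inequality and \eqref{equivn} now show that
\[
\|w(t)\|_{X_N}\le3\|w(0)\|_{X_N}+C\int_0^t\|w(t')\|_{X_N}\,dt',
\]
and Gronwall's lemma completes the proof.
\end{proof}

Case (B) with $\eps=0$ shows that \eqref{fNLS} has at most one solution on any interval $[0,T]$.

\subsection{Existence and continuous dependence on initial data}

Both properties follow from the next lemma.

\begin{lemma}\label{lem:cpt}
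Let $\eps_n\in[0,1]$ tend to $0$. Let $u^{(n)}$ solve \eqref{reg} on $[0,T]$ with $\eps=\eps_n$ and $\sup_t\|u^{(n)}(t)\|_{H^s}\le M$. If $u^{(n)}(0)\to\phi$ in $H^s(\T)$, then a subsequence converges in $C([0,T];H^s(\T))$ to a solution of \eqref{fNLS}.
\end{lemma}

\begin{proof}
Case (A) of Proposition \ref{prop:apriori} gives
\begin{align*}
\Big(\sum_{|k|\ge N}\jb k^{2s}|\ft{u^{(n)}}(t,k)|^2\Big)^{1/2}
&\le\frac{\sqrt2}N\|\dx u^{(n)}(t)\|_{X_N}\\
&\le3\sqrt2\,e^{CT}\Big(\frac1N\|\dx\phi\|_{X_N}+\|u^{(n)}(0)-\phi\|_{H^s}\Big).
\end{align*}
For each fixed $k$, the functions $\ft{u^{(n)}}(\cdot,k)$ are uniformly bounded and, by \eqref{reg}, uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which they converge uniformly for every $k$. Along this subsequence,
\[
\limsup_{n,n'\to\infty}\,\sup_{t\in[0,T]}\|u^{(n)}(t)-u^{(n')}(t)\|_{H^s}\le\frac{6\sqrt2\,e^{CT}}N\|\dx\phi\|_{X_N}
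\]
for every $N$. The right-hand side tends to $0$ as $N\to\infty$, by dominated convergence. So the subsequence converges in $C([0,T];H^s(\T))$. Passing to the limit in the time-integrated equation for each Fourier coefficient shows that the limit solves \eqref{fNLS}.
\end{proof}

\begin{proof}[Proof that \eqref{cond} implies well-posedness]
Let $R>0$ and $\|\phi\|_{H^s}\le R$. For $\eps\in(0,1]$, the semigroup $e^{-t\be D^\al}$ is contractive on $H^s(\T)$, and
\[
\|e^{-t\be D^\al}f\|_{H^s}\le C_\eps(1+t^{-1/\al})\|f\|_{H^{s-1}}.
\]
The factor $t^{-1/\al}$ is integrable at $0$, and $F[\,\cdot\,]:H^s\to H^{s-1}$ is Lipschitz on bounded sets. The contraction principle applied to Duhamel's formula therefore gives a solution $u^\eps$ of \eqref{reg} with $u^\eps(0)=\phi$, which continues as long as its $H^s$-norm stays bounded.

Take $M=7R$. Up to the first time at which $\|u^\eps(t)\|_{H^s}=M$, the zero mode satisfies $|\dt P_0u^\eps|=|P_0F[u^\eps]|\le C$. Case (A) of Proposition \ref{prop:apriori} with $N=1$ then gives
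\[
\|u^\eps(t)\|_{H^s}\le|P_0u^\eps(t)|+\sqrt2\,\|\dx u^\eps(t)\|_{X_1}\le R+Ct+3\sqrt2\,e^{Ct}R.
\]
Since $1+3\sqrt2<6$, there is $T=T(R)>0$, independent of $\eps$, such that the right-hand side is at most $6R$ for $t\le T$. Hence the norm cannot reach $M$ on $[0,T]$, and $u^\eps$ exists on this whole interval. Lemma \ref{lem:cpt} with $\eps_n=1/n$ produces a solution of \eqref{fNLS} on $[0,T]$ with norm at most $M$. Uniqueness was shown above.

Finally, let $\phi_n\to\phi$ in $H^s(\T)$ and take $R=\|\phi\|_{H^s}+1$. For large $n$, the solutions with data $\phi_n$ exist on $[0,T(R)]$ and have norm at most $7R$. By Lemma \ref{lem:cpt} with $\eps_n=0$ and by uniqueness, every subsequence has a further subsequence converging in $C([0,T(R)];H^s(\T))$ to the solution with datum $\phi$. So the whole sequence converges. Negative times are covered by \eqref{rev}.
\end{proof}

\section{Non-existence}\label{SEC:nonex}

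When $\I(\phi)\ne0$, we solve \eqref{ODE} backward in time. This gives the following gain of regularity, which is \cite[Theorem 4.1]{KKO} in the range $s>\frac52$.

\begin{theorem}\label{thm:gain}
Let $0<\dl<\min(\al-2,1)$, and suppose that \eqref{fNLS} has a solution on $[0,T]$ for some $T>0$.
\begin{enumerate}
\item[(i)] If $\I(\phi)>0$, then $P_-\phi\in H^{s+\dl}(\T)$.
\item[(ii)] If $\I(\phi)<0$, then $P_+\phi\in H^{s+\dl}(\T)$.
\end{enumerate}
For a solution on $[-T,0]$, the roles of $P_+$ and $P_-$ are exchanged.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:key} in case (A) with $\eps=0$ and $N=1$. It shows that $z(t)$ and $r(t)$ are bounded in $X_1$ on $[0,T]$. By \eqref{Imm}, $\Im m_k(t)=\I(\Pi_ku(t))$, and this tends to $\I(\phi)$ as $t\to0$ and $|k|\to\infty$ jointly. After decreasing $T$, we can therefore find $\gamma>0$ and $K\geq1$ such that
\[
\Re\big(-i|k|^\al+ikm_k(t)\big)=-k\Im m_k(t)\ge\gamma|k|
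\]
for all $t\in[0,T]$ and all $k$ in the half-line $\Lambda=\{k:|k|\ge K,\ k\,\I(\phi)<0\}$. For $k\in\Lambda$, equation \eqref{ODE} gives
\[
|z_k(0)|\le e^{-\gamma|k|T}|z_k(T)|+\int_0^Te^{-\gamma|k|t}|r_k(t)|\,dt.
\]
Since $|k|^\dl e^{-\gamma|k|t}\le(\gamma t)^{-\dl}$ and $\dl<1$, Minkowski's inequality yields
\[
\big\|\mathbf 1_\Lambda|k|^\dl z(0)\big\|_{X_1}\le(\gamma T)^{-\dl}\|z(T)\|_{X_1}+\int_0^T(\gamma t)^{-\dl}\|r(t)\|_{X_1}\,dt<\infty.
\]
By \eqref{near} and $\dl<\al-2$, the norm on the left stays finite when $z_k(0)$ is replaced by $\ft w(0,k)=ik\ft\phi(k)$. This proves (i) and (ii). The last assertion follows from \eqref{rev} and $P_\mp\cj\phi=\cj{P_\pm\phi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexi}]
Since $\I$ is continuous and not identically zero on $H^s(\T)$, there is a trigonometric polynomial $\psi$ with $\I(\psi)\ne0$. Set
\[
\phi(x)=\psi(x)+\kappa\sum_{n=1}^\infty\frac{\cos(2^nx)}{n\,2^{ns}},\qquad\kappa>0.
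\]
Then $\phi\in H^s(\T)$, and $\I(\phi)\ne0$ when $\kappa$ is small. On the other hand, neither $P_+\phi$ nor $P_-\phi$ belongs to $H^{s+\dl}(\T)$ for any $\dl>0$. By Theorem \ref{thm:gain}, this datum has no solution in either time direction.
\end{proof}

In particular, \eqref{fNLS} is not well-posed when \eqref{cond} fails. Together with Section \ref{SEC:wp}, this completes the proof of Theorem \ref{thm:equiv}.

\end{document}
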